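\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\R}{{\bf R}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\Mr}{M_{\rm rad}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cp}{{\rm Cap}}
\newcommand{\D}{{\mathcal D}}
\numberwithin{equation}{section}

\title[Radial majorants for $H_s^p(w)$]{Radial majorants, exceptional sets and Carleson measures for weighted Hardy-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Borel functions on the unit sphere of $\C^n$ which are majorized at every point by the radial maximal function of an element of $H_s^p(w)$, for all $1<p<+\infty$, $0<s<n$ and all $A_p$ weights $w$. We deduce characterizations of the exceptional sets of these spaces and of their imbeddings in $L^q(d\mu)$, $0<q<+\infty$, with no restriction on $n-sp$.
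\end{abstract}
\maketitle

\section{Introduction}

This paper answers the following question: how large can a function in a weighted Hardy-Sobolev space on the unit ball $\B^n$ be along each one of the radii? The problems of describing the exceptional sets and the Carleson measures of these spaces are both governed by it.

We fix $1<p<+\infty$, $0<s<n$ and a weight $w$ on the unit sphere $\Sn$ which satisfies the $A_p$ condition with respect to the normalized Lebesgue measure $\sigma$ and the nonisotropic balls $B(\zeta,t)=\{\eta\in\Sn;\,|1-\zeta\overline\eta|<t\}$. We put $W(E)=\int_Ew\,d\sigma$. If $R$ is the radial derivative, $H_s^p(w)$ is the space of holomorphic functions on $\B^n$ with
$$\|f\|=\sup_{0<r<1}\|(I+R)^sf(r\,\cdot)\|_{L^p(w)}<+\infty .$$
For $\alpha>1$ let $D_\alpha(\zeta)=\{z\in\B^n;\,|1-z\overline\zeta|<\alpha(1-|z|)\}$, and
$$\Mr f(\zeta)=\sup_{0\le r<1}|f(r\zeta)|,\qquad M_\alpha f(\zeta)=\sup_{z\in D_\alpha(\zeta)}|f(z)|.$$
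A set $E\subset\Sn$ is {\it exceptional} if some $f\in H_s^p(w)$ has a finite admissible limit at no point of $E$. For a measure (or a function) $\nu$ on $\Sn$ we consider the potentials
$$C_s\nu(z)=\int_{\Sn}\frac{d\nu(\zeta)}{(1-z\overline\zeta)^{n-s}},\qquad K_s\nu(z)=\int_{\Sn}\frac{d\nu(\zeta)}{|1-z\overline\zeta|^{n-s}} .$$

For the space $K_s[L^p(w)]$ these questions are settled by nonlinear potential theory, in terms of the Riesz capacity $C_{sp}^w$ (see \cite{adams}, \cite{adamshedberg}, \cite{mazya}). Since $H_s^p(w)=C_s[L^p(w)]$, that theory gives upper estimates in the holomorphic case, and in the disc they are sharp (see \cite{carleson} for $p=2$). In higher dimensions the kernel of $C_s$ oscillates, and they need not be sharp.

Let us recall what is known about exceptional sets when $w\equiv1$. For $p\le1$ they are measured by a nonisotropic Hausdorff measure (\cite{ahern}, \cite{cohn}). For $p>1$, Ahern and Cohn \cite{aherncohn} proved that they have zero Riesz capacity, and that the converse is false in general. Cohn and Verbitsky \cite{cohnverbitsky2} obtained the converse for compact sets if $n-sp<1$. Chalmoukis and Hartz \cite{chalmoukishartz} solved the problem for the Drury-Arveson space, that is, for $p=2$ and $n-sp=1$, using that its reproducing kernel has positive real part. We know of no published characterization for $n-sp>1$, nor for $n-sp=1$ and $p\neq2$.

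Carleson measures present the same threshold. Riesz capacities describe them if $n-sp<1$ (\cite{cohnverbitsky1}), but not in general (\cite{cascanteortega1}). Cascante and Ortega \cite{cascanteortega2}, whose paper is our starting point, extended the positive result to the $A_p$ weights which are doubling of some order $\tau<1+sp$, by constructing weighted holomorphic potentials with positive real part. For $p=2$ and $w\equiv1$ there are characterizations by testing conditions, in \cite{ars} and \cite{tchoundja} at the threshold and in \cite{volbergwick} beyond it.

We will show that a single capacity works in the whole range. If $\nu$ is a finite positive Borel measure on $\Sn$, let
$${\mathcal E}(\nu)=\sup_{0<r<1}\int_{\Sn}|C_s\nu(r\zeta)|^{p'}w(\zeta)^{1-p'}d\sigma(\zeta),\qquad
\theta_\nu(\zeta,t)=\frac{t^{sp}\,\nu(B(\zeta,t))}{W(B(\zeta,t))},$$
and
$${\mathcal W}(\nu)=\begin{cases}\displaystyle\nu(\Sn)\sup_{\zeta\in\Sn,\,0<t\le1}\theta_\nu(\zeta,t),&1<p\le2,\\[3mm]
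\displaystyle\int_{\Sn}\int_0^1\theta_\nu(\zeta,t)^{\frac2{p-2}}\,\frac{dt}t\,d\nu(\zeta),&p>2.\end{cases}$$
We call $\nu$ {\it normalized} if ${\mathcal E}(\nu)+{\mathcal W}(\nu)\le\nu(\Sn)$, and we define
$$\gamma(E)=\sup\{\nu(\Sn);\ \nu\ \text{normalized},\ {\rm supp}\,\nu\subset E\}.$$
Thus an energy with cancellation is combined with a density condition, as in Tolsa's description of analytic capacity \cite{tolsa}. Note that the exponent for $p>2$ is not the exponent $\frac1{p-1}$ of the usual Wolff potential. Our main result is the following.

\begin{theoremA}
Let $\alpha>1$. For every Borel function $h:\Sn\to[0,+\infty]$,
\begin{equation*}\begin{split}
\inf\{\|f\|^p;\ \Mr f\ge h\ \text{on}\ \Sn\}&\simeq\inf\{\|f\|^p;\ M_\alpha f\ge h\ \text{on}\ \Sn\}\\
&\simeq\int_0^{+\infty}\gamma(\{h>t\})\,t^{p-1}dt .
\end{split}\end{equation*}
Moreover, $\gamma(\bigcup_iE_i)\le C\sum_i\gamma(E_i)$ for every sequence of Borel sets.
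\end{theoremA}

The majorization holds at every point, with no exceptional set. In the next statement, a {\it trace measure} is a positive Borel measure $\mu$ on $\Sn$ such that $\|f\|_{L^p(d\mu)}\le C\|f\|$ for all $f$ holomorphic in a neighborhood of $\overline{\B}^n$.

\begin{theoremB}
For a Borel set $E\subset\Sn$ the following are equivalent:

(i) $E$ is exceptional for $H_s^p(w)$.

(ii) There is $f\in H_s^p(w)$ with $\limsup_{r\to1}|f(r\zeta)|=+\infty$ for every $\zeta\in E$.

(iii) No probability measure with support in $E$ has ${\mathcal E}(\nu)+{\mathcal W}(\nu)<+\infty$; that is, $\gamma(E)=0$.

(iv) $\mu(E)=0$ for every trace measure $\mu$.

\noindent If $E$ is compact, the function in (ii) can be taken continuous on $\overline{\B}^n\setminus E$.
\end{theoremB}

For an open set $G\subset\Sn$, let $\widehat G=\B^n\setminus\bigcup_{\zeta\notin G}D_2(\zeta)$ be the tent over $G$.

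\begin{theoremC}
Let $0<q<+\infty$, and let $\mu$ be a finite positive Borel measure on $\B^n$. The inequality $\|f\|_{L^q(d\mu)}\le C\|f\|$ holds on $H_s^p(w)$ if and only if

(i) for $q\ge p$: $\mu(\widehat G)\le C\gamma(G)^{q/p}$ for all open sets $G\subset\Sn$;

(ii) for $q<p$: the function $\gamma_\mu(t)=\inf\{\gamma(G);\ G\ \text{open},\ \mu(\widehat G)\ge t\}$ satisfies
$$\int_0^{\mu(\B^n)}\left(\frac t{\gamma_\mu(t)}\right)^{\frac q{p-q}}dt<+\infty .$$
\end{theoremC}

For $q=p$ this is the capacitary description of \cite{cascanteortega2}, with $\gamma$ in place of the Riesz capacity and with no condition on the doubling order.

In Section 2 we decompose the functions in $H_s^p(w)$ into dyadic blocks. Section 3 contains the main construction, which shows that a maximal function plus a square function is majorized everywhere by a single radial maximal function. The majorant is a random series whose terms are amplified in the places where the partial sums have stayed small. In Section 4 we replace the holomorphic potentials with positive real part by functions whose real part is positive up to a square function, and we use them to identify the capacity. In Section 5 we prove the three theorems and work out the case of circular sets.

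We write $X\preceq Y$ if $X\le CY$, and $X\simeq Y$ if $X\preceq Y\preceq X$. Unless otherwise stated, the constants depend only on $n,p,s,w$ and $\alpha$. We set $p_0=\min(p,2)$ and $p_1=\max(p,2)$.

\section{Decomposition of weighted Hardy-Sobolev functions}

We use the following facts from Section 2 of \cite{cascanteortega2}. The space $H_s^p(w)$ is contained in $H^1$ and is isomorphic to a closed subspace of $L^p(w)$. The operator $C_s$ maps $L^p(w)$ boundedly onto $H_s^p(w)$. For holomorphic $f$,
\begin{equation}\label{LP}
\|f\|\simeq\Big\|\Big(\int_0^1|(I+R)^nf(r\,\cdot)|^2(1-r)^{2(n-s)-1}dr\Big)^{1/2}\Big\|_{L^p(w)} .
\end{equation}

For $j\ge0$, $\delta_j=\delta_j(\zeta,\eta)=(2^j|1-\zeta\overline\eta|)^{1/2}$ is a metric on $\Sn$ (see \cite{rudin}). Let $L=2n+2$, $N=5L$, and
$${\mathcal P}_jg(\zeta)=2^{jn}\int_{\Sn}\frac{g(\eta)\,d\sigma(\eta)}{(1+\delta_j(\zeta,\eta))^N},\quad\text{so that}\quad{\mathcal P}_j\big[(1+\delta_j(\zeta,\cdot))^{4L}\big](\zeta)\preceq1 .$$
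Let $\Omega_j=\{2^{-j-1}<1-|y|\le2^{-j}\}$. For a function $\phi$ on $\B^n$ we put
$$T_j\phi(z)=\int_{\Omega_j}\phi(y)\frac{(1-|y|^2)^{N-n-1}}{(1-z\overline y)^N}dv(y),\qquad T\phi=\sum_{j\ge0}T_j\phi .$$
Each $T_j\phi$ is holomorphic near $\overline{\B}^n$. Functions on $\Sn$ will be regarded as functions on $\B^n$ which are constant on the radii. Since $|1-r\zeta\overline\eta|\simeq1-r+|1-\zeta\overline\eta|$, if $|\phi|\le g$ on $\Omega_j$, with $g$ a function on $\Sn$, and $0\le r\le1$, then
\begin{equation}\label{kernel}
|T_j\phi(r\zeta)|+\frac{|\partial_rT_j\phi(r\zeta)|}{2^j}+\frac{|(I+R)^nT_j\phi(r\zeta)|}{2^{jn}}\preceq\frac{{\mathcal P}_jg(\zeta)}{(1+2^j(1-r))^{N/2}} .
\end{equation}

Let $0<\varepsilon\le1$; it will be fixed in the next lemma. An {\it envelope} is a sequence $b=(b_j)_{j\ge0}$ of nonnegative functions on $\Sn$ such that
$$b_j(\eta)\le(1+\varepsilon\delta_j(\zeta,\eta))^Lb_j(\zeta),\qquad b_{j+1}\le2^{n+1}b_j .$$
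In particular,
\begin{equation}\label{lip}
|b_j(\eta)-b_j(\zeta)|\le L\varepsilon\delta_j(1+\delta_j)^{L-1}b_j(\zeta).
\end{equation}
We say that $(\phi,b)$ is a {\it pair} if $b$ is an envelope and $|\phi|\le b_j$ on $\Omega_j$ for all $j$. By (\ref{kernel}), the series $T\phi$ then converges locally uniformly in $\B^n$.

We first attach to an envelope some blocks which cannot cancel each other along any radius. The use of lacunary homogeneous polynomials for this purpose goes back to \cite{ullrich}. By a theorem of Aleksandrov (\cite{aleksandrov}, see also \cite{abakumovdoubtsov}), there are $m_0$ and $\kappa>0$ such that in every degree there exist $m_0$ homogeneous holomorphic polynomials, bounded by $1$ on $\Sn$, the largest of whose moduli is at least $\kappa$ at each point of $\Sn$. We take those of degree $2^j$, and we let $Y_{j,c}$, $1\le c\le m_0$, be the $(m_0+c)$-th power of the $c$-th one. The degrees $d_{j,c}=(m_0+c)2^j$ are all different. Integration in polar coordinates gives $T_jY_{j,c}=e_{j,c}Y_{j,c}$, with $e_{j,c}\simeq(2^{-j}d_{j,c})^{N-n}\simeq1$. We define
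$$H_{j,c}[g]=e_{j,c}^{-1}\,T_j(gY_{j,c}),\qquad I_J=\{\exp(-2^{-J}t);\ 1\le t\le2\}.$$

\begin{lemma}\label{noise}
If $\varepsilon=\varepsilon(n)$ is small enough, every envelope $b$ satisfies:

(i) $\sum_c|H_{j,c}[b_j](r\zeta)|^2\simeq b_j(\zeta)^2$ for $1-2^{-j-1}\le r\le1$.

(ii) Assume that $b_j(\zeta)\le b_J(\zeta)$ for all $j\le J$. Then for any signs $\xi_{j,c}=\pm1$ the oscillation of $\sum_{j,c}\xi_{j,c}H_{j,c}[b_j](r\zeta)$ for $r\in I_J$ is $\succeq b_J(\zeta)$. For any pair $(\phi,b)$, the oscillation of $T\phi(r\zeta)$ for $r\in I_J$ is $\preceq b_J(\zeta)$.
\end{lemma}
{\bf Proof of Lemma \ref{noise}:}\par
The constants in this proof do not depend on $\varepsilon$. Write
$$H_{j,c}[b_j](r\zeta)=b_j(\zeta)Y_{j,c}(\zeta)r^{d_{j,c}}+E_{j,c}(r).$$
By (\ref{kernel}) and (\ref{lip}), $|E_{j,c}|+2^{-j}|E_{j,c}'|\preceq\varepsilon(1+2^j(1-r))^{-N/2}b_j(\zeta)$. This gives (i).

Under the hypothesis of (ii) we have $b_{J+i}(\zeta)\le\max(1,2^{(n+1)i})b_J(\zeta)$, and so
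$$\sum_j2^{j-J}(1+2^{j-J})^{-N/2}b_j(\zeta)\preceq b_J(\zeta).$$
With (\ref{kernel}) this proves the last assertion, and it shows that $\sum\xi_{j,c}E_{j,c}$ oscillates at most $C\varepsilon b_J(\zeta)$ on $I_J$.

For the main terms, let $\lambda_{i,c}=(m_0+c)2^i$, $i\in{\bf Z}$. The families of complex numbers with $|a_{i,c}|\le\max(1,2^{(n+1)i})$ and $\max_c|a_{0,c}|\ge\kappa^{2m_0}$ form a compact set for the product topology. On it, the map
$$(a_{i,c})\longmapsto\sum_{i,c}a_{i,c}(e^{-\lambda_{i,c}t}-e^{-\lambda_{i,c}})\in{\mathcal C}[1,2]$$
is continuous. It never takes the value $0$, because the derivative of the sum is the Laplace transform of a nonzero measure. Hence the norm of the sum is bounded below by a positive constant. We apply this to $a_{i,c}=\xi_{J+i,c}Y_{J+i,c}(\zeta)b_{J+i}(\zeta)/b_J(\zeta)$, with $a_{i,c}=0$ for $i<-J$, and we take $\varepsilon$ small.\qed

\medskip
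From now on $\varepsilon$ is fixed. For a sequence $g=(g_j)_{j\ge0}$ of nonnegative functions on $\Sn$ we put
$$\|g\|_s=\Big\|\Big(\sum_j2^{2js}g_j^2\Big)^{1/2}\Big\|_{L^p(w)},\qquad
g_j^*(\zeta)=2^{jn}\int_{\Sn}\frac{\sum_{l\ge j}g_l(\eta)}{(1+\varepsilon\delta_j(\zeta,\eta))^L}d\sigma(\eta).$$
If $\|g\|_s<+\infty$, then $g^*$ is an envelope, $g_{j+1}^*\le2^ng_j^*$ and ${\mathcal P}_jg_j\le g_j^*$. Up to a constant, $g_j^*(\zeta)$ majorizes the mean of $\sum_{l\ge j}g_l$ on any ball of radius comparable to $2^{-j}$ containing $\zeta$. Also $g_j^*\preceq\sum_{l\ge j}M_{HL}g_l$, where $M_{HL}$ is the Hardy-Littlewood maximal operator. Since $s>0$ and $M_{HL}$ is bounded on $L^p(w)(\ell^2)$ (the inequality of \cite{andersenjohn}, valid on $\Sn$ by extrapolation),
\begin{equation}\label{star}
\|g^*\|_s\preceq\|g\|_s .
\end{equation}

\begin{lemma}\label{decomposition}
(i) If $|\phi|\le g_j$ on $\Omega_j$ for all $j$, then $\|T\phi\|\preceq\|g\|_s$.

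(ii) Every $f\in H_s^p(w)$ equals $T\phi$ for some pair $(\phi,b)$ with $\|b\|_s\preceq\|f\|$.
\end{lemma}
{\bf Proof of Lemma \ref{decomposition}:}\par
With $t_j=2^j(1-r)$, (\ref{kernel}) gives
$$(1-r)^{n-s}|(I+R)^nT\phi(r\zeta)|\preceq\sum_j2^{js}g_j^*(\zeta)\,t_j^{n-s}(1+t_j)^{-N/2}.$$
Part (i) follows from Schwarz's inequality, (\ref{LP}) and (\ref{star}).

Let ${\mathcal R}=(R+N)(R+N+1)\cdots(R+N+n-1)$. This operator is injective, and takes $(1-z\overline y)^{-N}$ to a multiple of $(1-z\overline y)^{-N-n}$, the reproducing kernel for the weight $(1-|y|^2)^{N-1}$. Hence $f=T\phi$, where $\phi$ is a constant multiple of $(1-|y|^2)^n{\mathcal R}f(y)$. Let $g_j(\eta)^2$ be the integral of $|\phi(r\eta)|^2\frac{dr}{1-r}$ over the $r\in[0,1)$ with $2^{-j-2}<1-r\le2^{1-j}$. The submean value inequality on small Bergman balls gives $|\phi|\le Cg_j^*$ on $\Omega_j$. The operator $(I+R)^{-1}f(z)=\int_0^1f(rz)dr$ is bounded on $H_s^p(w)$, and so is $(I+R)^{-n}{\mathcal R}$. Thus $\|g\|_s\preceq\|f\|$ by (\ref{LP}), and we take $b=Cg^*$.\qed

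\medskip
To a pair $(\phi,b)$ we associate the following functions on $\Sn$:
$$x_j=\sum_{l\le j}T_l\phi,\qquad S_jb=\Big(\sum_{l\le j}b_l^2\Big)^{1/2},\qquad\widetilde b_j=\sum_{l\le j}2^{(l-j)/2}b_l,$$
$$\pi_{i,j}=\max_{i\le l\le j}|x_l-x_i|+\Big(\sum_{i<l\le j}b_l^2\Big)^{1/2},\qquad-1\le i\le j,$$
where $x_{-1}=0$. We write $\pi_j=\pi_{-1,j}$ and $\pi_\infty=\sup_j\pi_j$. Clearly $\pi_{i,l}\le\pi_{i,j}+\pi_{j,l}$, and $\pi_{j-1,j}\preceq b_j$ by (\ref{kernel}).

\begin{lemma}\label{smooth}
For every pair $(\phi,b)$ we have:

(i) $|T_j\phi(\eta)-T_j\phi(\zeta)|\preceq\delta_j(1+\delta_j)^Lb_j(\zeta)$.

(ii) $|\pi_{i,j}(\eta)-\pi_{i,j}(\zeta)|\preceq(1+\delta_j)^{L+1}\sum_{i<l\le j}2^{(l-j)/2}b_l(\zeta)$.

(iii) $|T\phi(z)-x_j(\zeta)|\preceq\widetilde b_j(\zeta)$ for $z\in\Omega_j\cap D_\alpha(\zeta)$. Hence $M_\alpha(T\phi)\preceq\pi_\infty$.

\noindent For $z=r\zeta$, the first estimate in (iii) also holds with $b=g^*$ if we only assume that $|\phi|\le g_l$ on $\Omega_l$ for all $l$.
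\end{lemma}
{\bf Proof of Lemma \ref{smooth}:}\par
If $\delta_j\ge1$, (i) follows from (\ref{kernel}). If $\delta_j\le1$ and $y\in\Omega_j$, then $|1-\eta\overline y|\simeq|1-\zeta\overline y|$ and
$$|(\zeta-\eta)\overline y|\le|1-\zeta\overline\eta|+2|1-\zeta\overline\eta|^{1/2}|1-\zeta\overline y|^{1/2}\preceq\delta_j|1-\zeta\overline y|,$$
so the difference of the kernels gains the factor $\delta_j$. Adding (i) and (\ref{lip}) over $l$, with $\delta_l=2^{(l-j)/2}\delta_j$, we get (ii). If $r\zeta\in\Omega_j$, (\ref{kernel}) gives
$$|T\phi(r\zeta)-x_j(\zeta)|\preceq\sum_{l\le j}2^{l-j}b_l(\zeta)+\sum_{l>j}2^{(j-l)N/2}b_l(\zeta)\preceq\widetilde b_j(\zeta),$$
also in the case $b=g^*$. Finally, if $z=r\eta\in\Omega_j\cap D_\alpha(\zeta)$, then $\delta_j(\zeta,\eta)\preceq1$, and we pass from $\eta$ to $\zeta$ by means of (i).\qed

\medskip
We will also need dyadic cubes (\cite{christ}, \cite{hytonenkairema}). There are finite Borel partitions $\D_j$ of $\Sn$, $j\ge0$, each one refining the previous one, such that every $Q\in\D_j$ lies between two concentric balls with radii comparable to $\ell(Q)=2^{-j}$. A cube is always understood together with its generation $j$, and $P\subset Q$ includes that $\ell(P)\le\ell(Q)$. If $Q_j(\zeta)$ is the cube of $\D_j$ containing $\zeta$, there is $\vartheta_0>0$ such that
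\begin{equation}\label{boundary}
\sigma(\{\zeta;\ \delta_j(\zeta,\Sn\setminus Q_j(\zeta))\le t\})\preceq t^{\vartheta_0}.
\end{equation}
This follows by iteration from the fact that every cube has a subcube of comparable size whose distance to the complement is comparable to that size.

Let $W_s(Q)=\ell(Q)^{-sp}W(Q)$. For a family $a=(a_Q)$ of nonnegative numbers we put
$$[a]=\sum_Qa_Q^{p/p_0}W_s(Q),\qquad U_ja=\sum_{l\le j}\sum_{Q\in\D_l}a_Q\chi_Q,\qquad Ua=\sup_jU_ja .$$
Let ${\mathcal M}_t$ be the family of the maximal cubes $P$ with $\sum_{Q\supset P}a_Q>t$. It covers $\{Ua>t\}$, and $P\in{\mathcal M}_t$ exactly for $t$ in an interval of length $a_P$. Therefore
\begin{equation}\label{cut}
\int_0^{+\infty}\sum_{P\in{\mathcal M}_t}W_s(P)\,dt=[a]\qquad\text{if }p\le2 .
\end{equation}

\begin{lemma}\label{sequences}
(i) If $\beta$ is an envelope, there is $a$ with $\sum_{l\le j}\beta_l^{p_0}\le U_ja$ for all $j$, and $[a]\preceq\|\sup_j2^{js}\beta_j\|_{L^p(w)}^p$.

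(ii) If $[a]<+\infty$, there is an envelope $b$ with $(U_ja)^{1/p_0}\le S_jb$ for all $j$, and $\|b\|_s^p\preceq[a]$.

(iii) The supremum of $\int Ua\,d\nu$ over $[a]\le1$ is comparable to $\sup_{\zeta,\,t\le1}\theta_\nu(\zeta,t)$ if $p\le2$, and to ${\mathcal W}(\nu)^{1-2/p}$ if $p>2$.
\end{lemma}
{\bf Proof of Lemma \ref{sequences}:}\par
Given numbers $g_Q\ge0$, divide the cubes with $g_Q>0$ into the classes $2^k<\ell(Q)^{-s}g_Q\le2^{k+1}$, and let ${\mathcal M}$ consist of the cubes which are maximal in their class. A point belongs to at most one cube of ${\mathcal M}$ from each class, and within a class $g_Q$ decreases geometrically with the generation. Hence, for $t=p$ and $t=2$, and every cube $P$,
\begin{equation}\label{thin}
\sum_{Q\supset P}g_Q^t\preceq\sum_{Q\supset P,\,Q\in{\mathcal M}}g_Q^t,\qquad
\sum_{Q\in{\mathcal M}}\Big(\frac{g_Q}{\ell(Q)^s}\Big)^t\chi_Q\preceq\sup_Q\Big(\frac{g_Q}{\ell(Q)^s}\Big)^t\chi_Q .
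\end{equation}
For (i), take $g_Q=\sup_Q\beta_j\simeq\inf_Q\beta_j$ if $Q\in\D_j$, and let $a_Q=Cg_Q^{p_0}$ on ${\mathcal M}$ and $a_Q=0$ otherwise.

For (ii) we first find numbers $g_Q$ with
$$\sum_Qg_Q^pW_s(Q)\le[a],\qquad\Big(\sum_{Q\supset P}a_Q\Big)^{1/p_0}\preceq\Big(\sum_{Q\supset P}g_Q^2\Big)^{1/2}.$$
If $p\ge2$, let $g_Q=a_Q^{1/2}$. If $p<2$, choose for each $k\in{\bf Z}$ a point $t_k\in(2^k,2^{k+1})$ where the integrand of (\ref{cut}) does not exceed its mean on that interval, and let $g_Q^p=\sum\{2^k;\,Q\in{\mathcal M}_{t_k}\}$. Now (\ref{thin}) and (\ref{star}) show that $b=Cg^*$ works, where $g_j=\sum_{Q\in{\mathcal M}\cap\D_j}g_Q\chi_Q$.

By duality, the supremum in (iii) is $\sup_Q\nu(Q)/W_s(Q)$ if $p\le2$, and
$$\Big(\sum_Q\nu(Q)\big(\nu(Q)/W_s(Q)\big)^{\frac2{p-2}}\Big)^{1-\frac2p}$$
if $p>2$. Cubes can be replaced by balls because $w$ is doubling and a ball of radius comparable to $2^{-j}$ meets a bounded number of cubes of $\D_j$.\qed

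\section{Functions with prescribed radial growth}

This section is devoted to the following theorem.

\begin{theorem}\label{construction}
For every pair $(\phi,b)$ with $\|b\|_s<+\infty$ there is $F\in H_s^p(w)$ such that $\|F\|\preceq\|b\|_s$ and $\Mr F(\zeta)\ge\pi_\infty(\zeta)$ for every $\zeta\in\Sn$.
\end{theorem}

We will use that a martingale is unlikely to follow a path given in advance.

\begin{lemma}\label{martingale}
Let $Z_0=0,Z_1,\dots,Z_J$ be a complex martingale whose increments are bounded by $1$ and have conditional variances at least $t_1,\dots,t_J$. Here the $t_j$ are constants, and so are $u_0=0,u_1,\dots,u_J\in\C$. If $\max|u_j|\ge10$ or $\sum t_j\ge300$, then the probability that $|Z_j-u_j|\le1$ for all $j$ is at most $4/7$.
\end{lemma}
{\bf Proof of Lemma \ref{martingale}:}\par
In the first case we may decrease $J$, and so we assume that $|u_j|<10$ for $j<J$. Let $\Pi$ be the probability in question, and let $\tau$ be the first $j$ with $|Z_j-u_j|>1$, or $\tau=J$ if there is none. Then $|Z_\tau|\le12$. If $|u_J|\ge10$, we have $0={\bf E}\,\re(Z_\tau\overline u_J/|u_J|)\ge9\Pi-12(1-\Pi)$. Otherwise $300\,\Pi\le{\bf E}|Z_\tau|^2\le144$.\qed

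\medskip
{\bf Proof of Theorem \ref{construction}:}\par
We note first that if $m_j\ge0$ are random functions on $\Sn$, the inequalities of H\"older and Minkowski give
\begin{equation}\label{average}
{\bf E}\,\|(m_jb_j)_j\|_s^p\le\|b\|_s^p\,\sup_{j,\zeta}\big({\bf E}\,m_j(\zeta)^{p_1}\big)^{p/p_1}.
\end{equation}

{\it Step 1. Choice of the cubes.} We use a variant of the random lattices of \cite{ntv}. Let
$$\omega_j(\zeta)=1+\sum_{i=0}^j\frac{2^{\vartheta(j-i)}}{1+\delta_j(\zeta,\Sn\setminus Q_i(\zeta))}.$$
By (\ref{boundary}) with $t=2^{(i-j)/4}$, the $\omega_j$ are bounded in $L^{p_1}(d\sigma)$ if $\vartheta>0$ is small. We move the system of cubes by a unitary map chosen at random with respect to Haar measure. By (\ref{average}), in some position we have $\|\omega b\|_s\preceq\|b\|_s$, and we keep that position. As $\omega_j(\eta)\simeq\omega_j(\zeta)$ when $\delta_j\le1$, we have $\omega b\le C(\omega b)^*$. We replace $b$ by $C(\omega b)^*$, which only increases $\pi_\infty$. So we may assume that $b_{j+1}\le2^nb_j$, and that
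\begin{equation}\label{good}
|\phi(r\eta)|\le2^{\vartheta(i-j)}(1+\delta_j(\zeta,\eta))\,b_j(\eta)\quad\text{if }r\eta\in\Omega_j,\ i\le j,\ \eta\notin Q_i(\zeta).
\end{equation}
By homogeneity we also assume that $\|b\|_s=1$.

{\it Step 2. The stopping cubes.} Let $\rho=(7/4)^{1/p_1}$. Two large constants $A$ and $\Theta$ will be chosen in Steps 4 and 6. The first stopping cube is $\Sn$, to which we assign the generation $-1$. Let $Q$ be a stopping cube of generation $i$. Its {\it level} $\lambda(Q)$ is the least $\lambda\in\{1,2,4,\dots\}$ with $\inf_Q\pi_i\le\Theta\lambda$. We let $k(Q)$ be the number of earlier stopping cubes which contain $Q$ and have the same level. The {\it successors} of $Q$, which are the next stopping cubes, are the maximal cubes $Q'\subset Q$, $Q'\in\D_j$, $j>i$, such that
$$\sup_{Q'}\pi_{i,j}>2A\,\lambda(Q)\rho^{-k(Q)}.$$
Either $\lambda(Q')>\lambda(Q)$ and $k(Q')=0$, or $\lambda(Q')=\lambda(Q)$ and $k(Q')=k(Q)+1$. Nothing in this step is random.

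{\it Step 3. The random function.} Let $\xi_{j,c}$ be independent symmetric signs. We define by induction on $j$ functions $m_j\ge1$ on $\Sn$, and with them
$$v_j(\zeta)=\sup_\eta\frac{m_j(\eta)b_j(\eta)}{(1+\varepsilon\delta_j(\zeta,\eta))^L},\qquad
F_j=T_j(m_j\phi)+C_0\sum_c\xi_{j,c}H_{j,c}[v_j],$$
and $X_j=\sum_{l\le j}F_l$. A point $\zeta$ is {\it $\lambda$-quiet up to time $i$} if $v_j(\zeta)\le\lambda$ and $|X_j(\zeta)|\le C_1\lambda$ for all $j\le i$. A stopping cube $Q$ of generation $i$ is {\it active} if it contains a point which is $\lambda(Q)$-quiet up to time $i$. If $Q$ is the last stopping cube of generation less than $j$ containing $\zeta$, we set
$$m_j(\zeta)=\rho^{k(Q)}\ \text{ if $Q$ is active},\qquad m_j(\zeta)=1\ \text{ otherwise}.$$

The functions $m_j$ and $v_j$ depend only on the signs $\xi_{l,c}$ with $l<j$, and $m_j$ is constant on the cubes of $\D_j$. If a successor of $Q$ with the same level is active, so is $Q$. Hence $m_{j+1}\le\rho m_j\le2m_j$, and $v$ is an envelope. Consequently $F=\sum_jF_j$ is of the form $T\psi$, with $F_j=T_j\psi$, where $(\psi,Cv)$ is a pair.

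We choose the constants $C_0$ and $C_1$ so that
\begin{equation}\label{quiet}
\Mr F(\zeta)\le\lambda\quad\Longrightarrow\quad\zeta\ \text{is $\lambda$-quiet at all times}.
\end{equation}
If $J$ were the first index with $v_J(\zeta)>\lambda$, Lemma \ref{noise} (ii) would show that, for $C_0$ large, $F(r\zeta)$ oscillates more than $2\lambda$ on $I_J$. So $v_j(\zeta)\le\lambda$ for all $j$, and Lemma \ref{smooth} (iii) provides $C_1$. Neither constant depends on $A$ or $\Theta$, and the same is true of the constants implicit in the next step.

{\it Step 4. The main estimate.} We claim that if $A$ is large, and $Q'$ is a successor of $Q$ with the same level $\lambda$, then
\begin{equation}\label{main}
{\bf P}(Q'\text{ is active})\le\tfrac47\,{\bf P}(Q\text{ is active}).
\end{equation}
Let $i$ and $i'$ be their generations, and $k=k(Q)$. We condition on values of the signs up to time $i$ for which $Q$ is active. Fix $\zeta\in Q'$ with $\rho^k\pi_{i,i'}(\zeta)>2A\lambda$, and let $J\le i'$ be the first index with $\rho^k\pi_{i,J}(\zeta)>A\lambda$. For $i<j\le J$ we have $m_j(\zeta)=\rho^k$, and we put
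$$\beta_j=\rho^kb_j(\zeta)/\lambda\le v_j(\zeta)/\lambda,\qquad\widetilde\beta_j=\sum_{i<l\le j}2^{(l-j)/2}\beta_l .$$
These numbers are not random.

Suppose that $Q'$ is active. Comparing $\zeta$ with a quiet point of $Q'$ by Lemma \ref{smooth} (i), we obtain
\begin{equation}\label{nearly}
v_j(\zeta)\le C_2\lambda,\qquad|X_j(\zeta)|\le C_2\lambda,\qquad j\le i'.
\end{equation}
We may therefore assume that $\beta_j\le C_2$ for $i<j\le J$, since otherwise $Q'$ is never active. By the choice of $J$, it follows that $\widetilde\beta_j\preceq1$ and $\sum_{i<j\le J}\widetilde\beta_j^2\preceq A^2$.

Still assuming that $Q'$ is active, we estimate the errors
$$E_j=T_j((m_j-\rho^k)\phi)(\zeta),\qquad i<j\le J .$$
By (\ref{nearly}),
\begin{equation}\label{size}
|m_j(\eta)-\rho^k|\,b_j(\eta)\le2(1+\delta_j)^Lv_j(\zeta)\preceq\lambda(1+\delta_j)^L,
\end{equation}
where $\delta_j=\delta_j(\zeta,\eta)$. If $m_j(\eta)\ne\rho^k$, then either $\eta\notin Q$, and (\ref{good}) applies, or $\eta$ belongs to a successor of $Q$ of generation $l<j$. In the second case $\rho^k\pi_{i,l}>2A\lambda$ at some point of $Q_l(\eta)$, whereas $\rho^k\pi_{i,l}(\zeta)\le A\lambda$. Lemma \ref{smooth} (ii) gives $A\preceq(1+\delta_l)^{L+1}\widetilde\beta_l$. For $A$ large this forces $\delta_l\ge1$, and then
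$$A\preceq\delta_l^{L+1}\widetilde\beta_l\le\delta_j^{L+1}2^{(l-j)/2}\widetilde\beta_l\le\delta_j^{L+1}\widetilde\beta_j .$$
So in this case we may multiply the right side of (\ref{size}) by $CA^{-2}\delta_j^{2L+2}\widetilde\beta_j^2$. Now (\ref{kernel}) yields
\begin{equation}\label{errors}
\sum_{i<j\le J}|E_j|\preceq\lambda\sum_{i<j\le J}\big(2^{\vartheta(i-j)}+A^{-2}\widetilde\beta_j^2\big)\preceq\lambda .
\end{equation}

Whether or not $Q'$ is active, consider for $i\le j\le J$ the martingale
$$Z_j=\frac{C_0}\lambda\sum_{i<l\le j}\min\Big(1,\frac{C_2\lambda}{v_l(\zeta)}\Big)\sum_c\xi_{l,c}H_{l,c}[v_l](\zeta),$$
and the constants $u_j=-\rho^k(x_j(\zeta)-x_i(\zeta))/\lambda$. By Lemma \ref{noise} (i), the increments of $Z$ are $\preceq1$ and their conditional variances are $\succeq\beta_j^2$. If $Q'$ is active, all the minima are equal to $1$ and
$$\lambda(Z_j-u_j)=X_j(\zeta)-X_i(\zeta)-\sum_{i<l\le j}E_l ,$$
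so that $|Z_j-u_j|\preceq1$ for all $j$, by (\ref{nearly}) and (\ref{errors}). Finally, $\max|u_j|+(\sum\beta_j^2)^{1/2}>A$ by the choice of $J$. If $A$ is large, Lemma \ref{martingale} applies after dividing by a constant, and (\ref{main}) follows.

{\it Step 5. The norm.} By (\ref{main}), a stopping cube $Q$ is active with probability at most $(4/7)^{k(Q)}$. Hence ${\bf E}\,m_j(\zeta)^{p_1}\le2$. Since $m_j$ is constant on the cubes of $\D_j$, we have $v\preceq(mb)^*$. By Lemma \ref{decomposition}, (\ref{star}) and (\ref{average}), we can fix the signs so that $\|F\|\preceq1$.

{\it Step 6. The lower bound.} Let $\Mr F(\zeta)\le\lambda$, where $\lambda\in\{1,2,4,\dots\}$. By (\ref{quiet}), $m_j(\zeta)b_j(\zeta)\le\lambda$ for all $j$, and the stopping cubes of level $2\lambda$ containing $\zeta$ are active. If $Q$, of generation $i$, is the last stopping cube of generation less than $j$ containing $\zeta$, then
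$$\pi_{i,j}(\zeta)\le\pi_{i,j-1}(\zeta)+Cb_j(\zeta)\le2A\lambda(Q)\rho^{-k(Q)}+\frac{C\lambda}{m_j(\zeta)} .$$
This is at most $CA\lambda$ if $\lambda(Q)\le\lambda$, and at most $CA\lambda\rho^{-k(Q)}$ if $\lambda(Q)=2\lambda$. Moreover $\pi_i(\zeta)\le\Theta\lambda(Q)+C\lambda$, by Lemma \ref{smooth} (ii).

Assume that all the stopping cubes of generation less than $j$ containing $\zeta$ have level at most $2\lambda$. We start at the last of them with level at most $\lambda$, and add the above estimates over the following ones, for which $k(Q)=0,1,2,\dots$. We obtain $\pi_j(\zeta)\le\Theta\lambda+C_3A\lambda$, with $C_3$ independent of $\Theta$. We choose $\Theta=C_3A$. Then $\pi_j(\zeta)\le2\Theta\lambda$, so that a stopping cube of generation $j$ containing $\zeta$ again has level at most $2\lambda$. By induction, $\pi_\infty(\zeta)\le2\Theta\lambda$.

We have proved that $\pi_\infty\preceq1+\Mr F$ at every point. As $|F(0)|\preceq1$, a suitable multiple of $F-F(0)+1$ satisfies the theorem.\qed

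\section{Holomorphic potentials and capacity}

The next proposition is our substitute for the holomorphic potentials of \cite{cohnverbitsky1} and \cite{cascanteortega2}. The proof linearizes a nonlinear expression by a paraproduct, as in \cite{bony}. The expression is a function of the kind used by Burkholder \cite{burkholder} to prove maximal inequalities for martingales.

Let $(\phi^i,b^i)$ be a finite or infinite sequence of pairs with ${\mathcal N}^p=\sum_i\|b^i\|_s^p<+\infty$. We put $y_j^i=\max_{l\le j}|x_l^i|$, $y_j=(y_j^i)_i$, and
$$\beta_j=\Big(\sum_i(b_j^i)^p\Big)^{1/p},\qquad u_j=\Big(\sum_{l\le j}\beta_l^{p_0}\Big)^{1/p_0}.$$
Then $\beta$ is an envelope, and
\begin{equation}\label{beta}
\big\|\sup_j2^{js}\beta_j\big\|_{L^p(w)}\le{\mathcal N},\qquad\sup_i\pi_j^i\le\|y_j\|_{\ell^p}+u_j .
\end{equation}

\begin{proposition}\label{potential}
There are $\psi$ and $g$, with $|\psi|\le g_j$ on $\Omega_j$ and $\|g\|_s\preceq{\mathcal N}$, such that for every $j$
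$$\|y_j\|_{\ell^p}\le\re\sum_{l\le j}T_l\psi+Cu_j\qquad\text{on }\Sn .$$
\end{proposition}
{\bf Proof of Proposition \ref{potential}:}\par
We may assume that ${\mathcal N}>0$, and then $u_j>0$ everywhere. On the cone $\{(x,y)\in\C\times\R;\,|x|\le y\}$ let $\Phi(x,y)=y^p+|x|^{2p}y^{-p}$, with $\Phi(0,0)=0$. We have $y^p\le\Phi\le2y^p$, $|\nabla\Phi|\preceq y^{p-1}$, $|\nabla^2\Phi|\preceq y^{p-2}$, and
\begin{equation}\label{neumann}
\partial_y\Phi(x,y)=0\quad\text{if }|x|=y .
\end{equation}
Consider the convex cone of the $z=((x^i),(y^i),u)$ in $\ell^p$ with $|x^i|\le y^i$ and $u\ge0$, and on it the function
$$V(z)=\Big(u^p+\sum_i\Phi(x^i,y^i)\Big)^{1/p}\simeq\|z\|_{\ell^p}.$$
The estimates on $\Phi$ and H\"older's inequality give
$$\|\nabla V^p(z)-\nabla V^p(z')\|_{\ell^{p'}}\preceq\|z-z'\|_{\ell^p}^{p_0-1}(\|z\|_{\ell^p}+\|z'\|_{\ell^p})^{p-p_0}.$$
Hence, for $z,z'\ne0$,
\begin{equation}\label{holder}
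\|\nabla V(z)\|_{\ell^{p'}}\preceq1,\qquad\|\nabla V(z)-\nabla V(z')\|_{\ell^{p'}}\preceq\Big(\frac{\|z-z'\|_{\ell^p}}{\|z\|_{\ell^p}}\Big)^{p_0-1}.
\end{equation}

Let $z_j=((x_j^i),(y_j^i),u_j)$, $z_{-1}=0$, and $\lambda_j^i=2\frac{\partial V}{\partial x^i}(z_j)$, where the derivative is the complex one. We define
$$\psi=\sum_i\lambda_j^i\phi^i\ \text{ on }\Omega_j,\qquad g_j=\sum_i|\lambda_j^i|b_j^i .$$
We have $\|z_j-z_{j-1}\|_{\ell^p}\preceq\beta_j$. We expand $V(z_{j-1})$ around $z_j$. If $y_j^i\neq y_{j-1}^i$, then $y_j^i=|x_j^i|$, so by (\ref{neumann}) the variables $y^i$ do not contribute to the linear term. Thus on $\Sn$
$$V(z_j)-V(z_{j-1})\le\re\sum_i\lambda_j^iT_j\phi^i+C(u_j-u_{j-1})+C\beta_j^{p_0}u_j^{1-p_0}.$$
By Lemma \ref{smooth} (i) and (\ref{lip}), $\|z_j(\eta)-z_j(\zeta)\|_{\ell^p}\preceq(1+\delta_j)^{L+1}\widetilde\beta_j(\zeta)$. With (\ref{holder}) and (\ref{kernel}) this gives, on $\Sn$,
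$$\Big|T_j\psi-\sum_i\lambda_j^iT_j\phi^i\Big|\preceq\beta_j\,(\widetilde\beta_j/u_j)^{p_0-1}\le\widetilde\beta_j^{p_0}u_j^{1-p_0}.$$
Since $u_j$ increases with $j$, and $\beta_l^{p_0}\le p_0u_l^{p_0-1}(u_l-u_{l-1})$,
$$\sum_{j\le J}\widetilde\beta_j^{p_0}u_j^{1-p_0}\preceq\sum_{j\le J}\sum_{l\le j}2^{(l-j)/2}\beta_l^{p_0}u_l^{1-p_0}\preceq u_J .$$
Adding over $j$ we obtain the pointwise inequality of the statement.

It remains to estimate $\|g\|_s$. Let $G^i=(\sum_j2^{2js}(b_j^i)^2)^{1/2}$ and $G=(\sum_i(G^i)^p)^{1/p}$, so that $\|G\|_{L^p(w)}={\mathcal N}$. Fix a point where $G<+\infty$. There $\beta_j\le2^{-js}G$, and $t_j=\|y_j\|_{\ell^p}+u_j$ increases to a finite limit $t_\infty$. Let $J\ge-1$ be the last index with $t_J\le t_\infty/2$. Then $t_\infty\preceq\sum_{l>J}\beta_l\preceq2^{-Js}G$. For $j\le J$ we use that $g_j\preceq\beta_j\le t_\infty$. For $j>J$ we use that $|\lambda_j^i|\preceq(y_j^i/t_j)^{p-1}\preceq(y_\infty^i/t_\infty)^{p-1}$, where $y^i_\infty=\sup_jy_j^i$. Consequently
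$$\Big(\sum_j2^{2js}g_j^2\Big)^{1/2}\preceq2^{Js}t_\infty+\sum_i(y_\infty^i/t_\infty)^{p-1}G^i\preceq G.\qed$$

Since $C_s$ maps $L^p(w)$ onto $H_s^p(w)$, and dilations do not increase the norm, Fubini's theorem gives
\begin{equation}\label{dual}
{\mathcal E}(\nu)^{1/p'}\simeq\sup\Big\{\Big|\int_{\Sn}f\,d\nu\Big|;\ f\text{ holomorphic near }\overline{\B}^n,\ \|f\|\le1\Big\}.
\end{equation}

\begin{corollary}\label{lattice}
(i) There are $f\in H_s^p(w)$ and an envelope $b$, with $\|f\|+\|b\|_s\preceq{\mathcal N}$, such that
$$\sup_i\pi_j^i(\zeta)\le\re f(r\zeta)+S_jb(\zeta),\qquad r\zeta\in\Omega_j .$$

(ii) There is a pair $(\phi,b)$ with $\|b\|_s\preceq{\mathcal N}$ and $\pi_\infty\ge\sup_i\pi_\infty^i$ on $\Sn$.

(iii) If $\nu$ is normalized, $\int\sup_j(\|y_j\|_{\ell^p}+u_j)\,d\nu\preceq{\mathcal N}\nu(\Sn)^{1/p'}$.
\end{corollary}
{\bf Proof of Corollary \ref{lattice}:}\par
By (\ref{beta}) and Lemma \ref{sequences}, there are $a$ and an envelope $b'$ with $u_j\le(U_ja)^{1/p_0}\le S_jb'$ and $[a]+\|b'\|_s^p\preceq{\mathcal N}^p$. Then (i) holds with $f=T\psi$ and $b=C(b'+g^*)$, by the proposition and the last assertion of Lemma \ref{smooth}. For (ii), we represent $f$ by a pair as in Lemma \ref{decomposition}, add $b$ to its envelope, and multiply by a constant. For (iii), we integrate the inequality of the proposition, and use (\ref{dual}) for the holomorphic term. For the other one we use H\"older's inequality and the bound $\int Ua\,d\nu\preceq{\mathcal N}^{p_0}\nu(\Sn)^{1-p_0/p}$ of Lemma \ref{sequences} (iii).\qed

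\medskip
For an arbitrary set $E\subset\Sn$ we define
$$\cp(E)=\inf\{\|b\|_s^p;\ (\phi,b)\text{ is a pair with }\pi_\infty\ge1\text{ on }E\}.$$
Clearly $\cp(\Sn)<+\infty$. Parts (ii) and (iii) of the corollary give
\begin{equation}\label{subadditive}
\cp\Big(\bigcup_iE_i\Big)\preceq\sum_i\cp(E_i),\qquad\gamma(E)\preceq\cp(E).
\end{equation}
We say that a property holds q.e. if it holds outside a set $E$ with $\cp(E)=0$. The first part of the next proposition is proved by a version of Maz'ya's truncation method \cite{mazya}.

\begin{proposition}\label{strong}
(i) For every pair, $\sum_{k\in{\bf Z}}2^{kp}\cp(\{\pi_\infty>2^{k+1}\})\preceq\|b\|_s^p$.

(ii) Every $f\in H_s^p(w)$ has q.e. a finite admissible limit, which we denote by $f(\zeta)$.
\end{proposition}
{\bf Proof of Proposition \ref{strong}:}\par
(i) As $\sup\pi_0\preceq\|b\|_s$, it is enough to consider the $k$ with $2^k\ge\sup\pi_0$. Since $b_j\preceq b_{j-1}$, we have $\pi_j\le C_4\pi_{j-1}$ for $j\ge1$. By Lemma \ref{smooth} (ii), $\pi_j(\eta)\simeq\pi_j(\zeta)$ if $\delta_j\le1$. On $\Omega_j$, let $\phi^k=\phi$ where $2^{k-1}\le\pi_j\le C_42^{k+2}$, and $\phi^k=0$ elsewhere. Let $g_j^k=b_j$ where $C_5^{-1}2^k\le\pi_j\le C_52^k$, and $g_j^k=0$ elsewhere. If $C_5$ is large, $b^k=C_5(g^k)^*$ satisfies $b_j^k\ge b_j$ where $2^{k-1}\le\pi_j\le C_42^{k+2}$. In particular $(\phi^k,b^k)$ is a pair.

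Suppose that $\pi_\infty(\zeta)>2^{k+1}$. Let $i$ be the last index with $\pi_i(\zeta)\le2^k$, and $i'$ the first one with $\pi_{i'}(\zeta)>2^{k+1}$. For $i<j\le i'$ we have $2^k<\pi_j(\zeta)\le C_42^{k+1}$. So if $\phi^k\ne\phi$ at $r\eta\in\Omega_j$, then
$$2^{k-1}\le|\pi_j(\eta)-\pi_j(\zeta)|\preceq(1+\delta_j)^{L+1}\widetilde b_j(\zeta).$$
Using (\ref{kernel}) and $\sum_{j\le i'}\widetilde b_j(\zeta)^2\preceq2^{2k}$, we get at the point $\zeta$
$$\sum_{i<j\le i'}|T_j(\phi-\phi^k)|\preceq2^{-k}\sum_{i<j\le i'}b_j\widetilde b_j\preceq\Big(\sum_{i<j\le i'}b_j^2\Big)^{1/2}\le\pi_\infty^k .$$
Therefore $2^k\le\pi_{i,i'}(\zeta)\preceq\pi_\infty^k(\zeta)$, and $2^{kp}\cp(\{\pi_\infty>2^{k+1}\})\preceq\|g^k\|_s^p$.

It remains to check that $G_k=(\sum_j2^{2js}(g_j^k)^2)^{1/2}$ and $G=(\sum_j2^{2js}b_j^2)^{1/2}$ satisfy $\sum_kG_k^p\preceq G^p$ wherever $0<G<+\infty$. If $J$ is the last index with $\pi_J\le\pi_\infty/2$, then $\pi_\infty\preceq\sum_{l>J}b_l\preceq2^{-Js}G$. If $C_52^k\le\pi_\infty/2$, then $g_j^k=0$ for $j>J$, and $G_k\preceq2^{k+Js}\preceq2^kG/\pi_\infty$. Among the remaining $k$, only a bounded number have $G_k\ne0$, and for them $G_k\le G$.

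(ii) Let $f=T\phi$ as in Lemma \ref{decomposition}. Choose positive numbers $t_j\uparrow+\infty$ with $\|(t_jb_j)_j\|_s<+\infty$. The function equal to $t_j\phi$ on $\Omega_j$ forms a pair with $C(tb)^*$, and the function $\pi_\infty$ of this pair is finite q.e. Where it is finite, $b_j(\zeta)\to0$, and $\sum_jT_j\phi(\zeta)$ converges by Dirichlet's test. We conclude by Lemma \ref{smooth} (iii).\qed

\begin{theorem}\label{capacity}
$\cp(E)\simeq\gamma(E)$ for every Borel set $E\subset\Sn$.
\end{theorem}
{\bf Proof of Theorem \ref{capacity}:}\par
For an arbitrary set $E$, let
$$\Gamma(E)=\inf\{\|f\|^p+[a];\ \re f+Ua\ge1\text{ q.e. on }E\}.$$
By Lemmas \ref{decomposition}, \ref{smooth}, \ref{sequences} (ii) and (\ref{subadditive}), $\gamma\preceq\cp\preceq\Gamma$. We must prove that $\Gamma(E)\preceq\gamma(E)$ if $E$ is a Borel set.

{\it Step 1. If $K$ is compact and $t>\gamma(K)$, then $K$ has a neighborhood $G$ with $\Gamma(G)\preceq t$.} Let $A$ be a large constant. Consider the convex set of the real continuous functions $u$ on $\Sn$ such that $u\le\re f+Ua$ for some $f$ holomorphic near $\overline{\B}^n$ and some $a$, with $\|f\|^p\le At$ and $[a]\le At$. It is enough to show that one of them is greater than $1$ on $K$. If not, the Hahn-Banach theorem gives a probability measure $\nu$ on $K$ with $\int u\,d\nu\le1$ for all of them.

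If $a$ is finitely supported, there is a continuous $u$ with $Ua\le u\le Ua'$ and $[a']\preceq[a]$: for $Q\in\D_j$, let $a'_Q$ be the sum of the $a_P$ with $P\in\D_j$ and $\delta_j(P,Q)\le1$. Thus (\ref{dual}) and Lemma \ref{sequences} (iii) give ${\mathcal E}(t\nu)\preceq A^{1-p'}t$, together with ${\mathcal W}(t\nu)\preceq A^{-1}t$ if $p\le2$, and ${\mathcal W}(t\nu)\preceq A^{-2/(p-2)}t$ if $p>2$. For $A$ large $t\nu$ is normalized, which contradicts $t>\gamma(K)$.

{\it Step 2. If $E_m\uparrow E$, then $\Gamma(E)=\lim\Gamma(E_m)$.} Take competitors $(f_m,a^m)$ for $E_m$ whose costs tend to the limit. The cost is convex, and a convex combination of competitors with indices at least $m$ is a competitor for $E_m$. By reflexivity and Mazur's lemma we may assume that $\|f_m-f\|\le4^{-m}$ for some $f$. If $p>2$ we may also assume that $[\,|a^m-a^\infty|\,]\le4^{-m}$ for some $a^\infty$. By (\ref{subadditive}), applied to the sets $\{\Mr(f_m-f)>2^{-m}\}$, we have $f_m\to f$ q.e. Hence $\re f+u\ge1$ q.e. on $E$, where $u=\liminf Ua^m$. It suffices to find $a$ with $Ua\ge u$ and $[a]$ exceeding $\liminf[a^m]$ by as little as we wish. If $p>2$ we take $a=a^\infty+\sum_{m\ge m'}|a^m-a^\infty|$, with $m'$ large.

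If $p\le2$, let $\Lambda(X)$ be the infimum of $\sum W_s(Q)$ over the coverings of $X$ by cubes. We recall the proof that $\Lambda(X)=\lim\Lambda(X_m)$ if $X_m\uparrow X$ (cf. \cite{davies}). Let ${\mathcal C}_m$ be a covering of $X_m$ with sum at most $\Lambda(X_m)+2^{-m}\epsilon$, and let ${\mathcal C}'_m$ consist of the maximal cubes of ${\mathcal C}_1\cup\dots\cup{\mathcal C}_m$. The cubes of ${\mathcal C}'_{m-1}$ and ${\mathcal C}_m$ which are discarded in forming ${\mathcal C}'_m$, repeated copies included, cover $X_{m-1}$. By induction, the sum for ${\mathcal C}'_m$ is at most $\Lambda(X_m)+(1-2^{-m})\epsilon$. Every maximal cube of $\bigcup_m{\mathcal C}_m$ belongs to ${\mathcal C}'_m$ for all large $m$, and the assertion follows.

This property, Fatou's lemma and (\ref{cut}) give
$$\int_0^{+\infty}\Lambda(\{u>t\})\,dt\le\liminf_m\int_0^{+\infty}\Lambda(\{Ua^m>t\})\,dt\le\liminf_m[a^m].$$
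Let $\lambda>1$ be close to $1$. For each $k\in{\bf Z}$ we cover $\{u>\lambda^k\}$ almost optimally, and give to each cube of the covering the coefficient $\lambda^{k+1}-\lambda^k$. Adding over $k$ we obtain the required $a$.

{\it Step 3.} Let $E$ be a Borel set and $t<\Gamma(E)$. By Step 2, the construction in the proof of Choquet's theorem (\cite{kechris}, Theorem 30.13), which only uses monotonicity and continuity along increasing sequences, gives compact sets $K_m\downarrow K\subset E$ with $\Gamma(K_m)>t$. Every neighborhood of $K$ contains some $K_m$. By Step 1, $t\preceq\gamma(K)\le\gamma(E)$.\qed

\section{Exceptional sets and Carleson measures}

{\bf Proof of Theorem A:}\par
The last assertion follows from (\ref{subadditive}) and Theorem \ref{capacity}. The integral in the statement is comparable to $\Sigma=\sum_{k\in{\bf Z}}2^{kp}\gamma(\{h>2^k\})$. If $M_\alpha f\ge h$, Lemmas \ref{decomposition} and \ref{smooth} and Proposition \ref{strong} give $\Sigma\preceq\|f\|^p$.

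Conversely, let $\Sigma<t<+\infty$. By Theorem \ref{capacity} there are pairs $(\phi^k,b^k)$ with $\pi_\infty^k\ge2^{k+1}$ on $\{h>2^k\}$ and $\sum_k\|b^k\|_s^p\preceq t$. Corollary \ref{lattice} (ii) gives a single pair with $\pi_\infty\ge h$ and $\|b\|_s^p\preceq t$. Theorem \ref{construction} then gives $F$ with $\|F\|^p\preceq t$ and $M_\alpha F\ge\Mr F\ge h$.\qed

\medskip
{\bf Proof of Theorem C:}\par
Here the constants may also depend on $q$ and on the constant in the hypothesis. Assume the imbedding. We first prove that, for any sequence of open sets $G_k$ and of numbers $\lambda_k\ge0$,
\begin{equation}\label{tents}
\int_{\B^n}\sup_k\big(\lambda_k^q\chi_{\widehat G_k}\big)\,d\mu\preceq\Big(\sum_k\lambda_k^p\gamma(G_k)\Big)^{q/p}.
\end{equation}
Let $t^p>\sum\lambda_k^p\gamma(G_k)$, and take pairs with $\pi_\infty^k\ge\lambda_k$ on $G_k$ and $\sum\|b^k\|_s^p\preceq t^p$. If $r\zeta\in\Omega_j\cap\widehat G_k$, then $B(\zeta,2^{-j-1})\subset G_k$, and for $\eta$ in this ball
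$$\lambda_k\le\pi_j^k(\eta)+C\sum_{l>j}b_l^k(\eta)\preceq\pi_j^k(\zeta)+\sum_{l>j}b_l^k(\eta).$$
Averaging in $\eta$ we get $\lambda_k\preceq\pi_j^k(\zeta)+(b^k)_j^*(\zeta)$. We apply Corollary \ref{lattice} (i) to the pairs $(\phi^k,b^k+(b^k)^*)$, and obtain $f$ and $b$ with $\|f\|+\|b\|_s\preceq t$ and
$$\sup_k\lambda_k\chi_{\widehat G_k}(r\zeta)\preceq|f(r\zeta)|+S_jb(\zeta),\qquad r\zeta\in\Omega_j .$$
Since $b_0\preceq t$ and $b_j\preceq b_{j-1}$, Lemma \ref{noise} (i) gives
$$S_jb(\zeta)\preceq t+\Big(\sum_{l,c}|H_{l,c}[b_l](r\zeta)|^2\Big)^{1/2},\qquad r\zeta\in\Omega_j .$$
The function $f$, the constant $t$ and all the functions $\sum\pm H_{l,c}[b_l]$ have norm $\preceq t$. The imbedding and Khinchin's inequality now give (\ref{tents}).

Let $q\ge p$. Condition (i) is (\ref{tents}) for one set. Conversely, given $f$, let $G_k=\{M_2f>2^k\}$. Then $\{|f|>2^k\}\subset\widehat G_k$, and by Theorem A
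\begin{equation}\label{levels}
\int_{\B^n}|f|^qd\mu\preceq\sum_k2^{kq}\mu(\widehat G_k),\qquad\sum_k2^{kp}\gamma(G_k)\preceq\|f\|^p .
\end{equation}
So (i) is sufficient.

For $q<p$ we argue as in \cite{mazyanetrusov}. We may assume that $\mu(\B^n)=1$. Since $\gamma_\mu$ is nondecreasing, H\"older's inequality and its converse show that (ii) is equivalent to
\begin{equation}\label{discrete}
\sum_{m\ge0}2^{-m}\lambda_m^q\preceq\Big(\sum_{m\ge0}\lambda_m^p\gamma_\mu(2^{-m})\Big)^{q/p}\quad\text{for all }\lambda_m\ge0 .
\end{equation}
Choose $G_m$ with $\mu(\widehat G_m)\ge2^{-m}$ and $\gamma(G_m)$ close to $\gamma_\mu(2^{-m})$. The decreasing rearrangement of $\sup_m\lambda_m\chi_{\widehat G_m}$ is at least $\lambda_m$ on $(0,2^{-m})$, so (\ref{tents}) implies (\ref{discrete}). Conversely, restrict the first sum in (\ref{levels}) to a finite set of indices $k$. Let $\lambda_m$ be the largest of the corresponding $2^k$ for which $2^{-m}\le\mu(\widehat G_k)<2^{1-m}$, or $0$ if there is none. The restricted sum is $\preceq\sum2^{-m}\lambda_m^q$, and this is $\preceq\|f\|^q$ by (\ref{discrete}) and (\ref{levels}).\qed

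\medskip
{\bf Proof of Theorem B:}\par
The two forms of (iii) agree because ${\mathcal E}$ and ${\mathcal W}$ are homogeneous of degree greater than $1$. It is obvious that (ii) implies (i). Proposition \ref{strong} (ii) and (\ref{subadditive}) show that (i) implies (iii). Theorem A, with $h=+\infty$ on $E$ and $h=0$ elsewhere, shows that (iii) implies (ii).

Assume (ii), and let $\mu$ be a trace measure. The images $\mu_r$ of $\mu$ under $\zeta\mapsto r\zeta$ satisfy the imbedding of Theorem C with $q=p$, uniformly in $r<1$. If $G$ is open and $\zeta\in G$, then $r\zeta\in\widehat G$ for $r$ close to $1$. Hence $\mu(G)\le\liminf\mu_r(\widehat G)\le C\gamma(G)$, by (\ref{tents}). The open set $G=\{\Mr f>t\}$ contains $E$, and $\gamma(G)\preceq t^{-p}\|f\|^p$. So $\mu(E)=0$, which is (iv).

Assume that (iii) fails, and let $\nu\ne0$ be normalized, with support $K\subset E$. Let $f^i$ be finitely many functions holomorphic near $\overline{\B}^n$, represented as in Lemma \ref{decomposition}. By Lemma \ref{smooth} (iii), $(\sum_i|f^i|^p)^{1/p}\preceq\sup_j(\|y_j\|_{\ell^p}+u_j)$ on $\Sn$. Thus Corollary \ref{lattice} (iii) gives
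$$\nu(K)\min_K\sum_i|f^i|^p\le C\sum_i\|f^i\|^p .$$
The functions $\sum|f^i|^p$ with $\sum\|f^i\|^p\le1$ form a convex set. By the Hahn-Banach theorem there is a probability measure $\mu$ on $K$ for which all their integrals are at most $C/\nu(K)$. It is a trace measure, and (iv) fails.

Finally, let $E$ be compact, and let $f=T\phi$ be as in (ii), where $(\phi,b)$ is given by Lemma \ref{decomposition}. For $r\eta\in\Omega_j$ let $\phi'(r\eta)=\phi(r\eta)$ if $\delta_j(\eta,E)\le2^{j/4}$, and $\phi'(r\eta)=0$ otherwise. Then $T\phi'\in H_s^p(w)$. The $b_j$ are bounded in $L^1(d\sigma)$, so by (\ref{kernel}) we have $|T_j(\phi-\phi')|\le C2^{j(n-N/4)}$ on the radii which end in $E$. Hence $T\phi'$ is unbounded on each of them. The supports of $\phi'\chi_{\Omega_j}$ approach $E$, and therefore on any compact subset of $\overline{\B}^n\setminus E$ we have $|T_j\phi'|\le C2^{j(n-N)}$. So $T\phi'$ is continuous on $\overline{\B}^n\setminus E$.\qed

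\medskip
We close with a class of sets for which the criterion involves no cancellation. Let $w\equiv1$. We write $C_{s,p}$ for the unweighted Riesz capacity, and ${\mathcal H}^d$ for the Hausdorff measure obtained by giving to $B(\zeta,t)$ the size $t^d$.

\begin{proposition}\label{circular}
Let $w\equiv1$, $sp<n$, and let $K\subset\Sn$ be a compact set with $e^{it}K=K$ for all $t\in\R$.

(i) If $1<p\le2$, $K$ is exceptional for $H_s^p$ if and only if ${\mathcal H}^{n-sp}(K)=0$.

(ii) If $p>2$, $K$ is exceptional for $H_s^p$ if and only if $C_{2s,p/2}(K)=0$.
\end{proposition}
{\bf Proof of Proposition \ref{circular}:}\par
If $p\le2$, Frostman's lemma says that $K$ carries a probability measure with ${\mathcal W}(\nu)<+\infty$ if and only if ${\mathcal H}^{n-sp}(K)>0$. If $p>2$, then $\frac2{p-2}=(p/2)'-1$, and Wolff's inequality on the sphere (\cite{cohnverbitsky2}) gives ${\mathcal W}(\nu)\simeq\int(K_{2s}\nu)^{(p/2)'}d\sigma$. So such a measure exists if and only if $C_{2s,p/2}(K)>0$. In both cases ${\mathcal W}$ remains finite when we average $\nu$ over the rotations $e^{it}$. The averaged measure satisfies $C_s\nu\equiv1$, so it has ${\mathcal E}(\nu)=1$. We conclude by Theorem B.\qed

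\medskip
{\bf Remark:} Consider the circle $\{(e^{it},0,\dots,0)\}$. If $n-sp=1$, it is exceptional exactly when $p>2$. If $n-sp>1$, it is exceptional for every $p$, although arc length has finite energy ${\mathcal E}$. Thus ${\mathcal W}$ cannot be omitted from the definition of $\gamma$. The same example shows that the upper limit in Theorem B cannot be replaced by a limit, since by the Lusin-Privalov theorem no holomorphic function in the disc tends to infinity along every radius.

\end{document}
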